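\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The zero temperature limit by the maximum principle]{The zero temperature limit of Monge-Amp\`ere equations by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta$ be a smooth closed $(1,1)$-form with big cohomology class on a compact complex manifold. Berman proved that the solutions $u_\beta$ of $(\theta+dd^cu_\beta)^n=e^{\beta u_\beta}dV$ converge uniformly to the envelope $u_\theta$ as $\beta\to\infty$. When the class is nef, he also proved convergence in $C^{1,\alpha}$ on the K\"ahler locus. We give a short proof of these results by applying the maximum principle to one family of smooth equations. The family is obtained by replacing $\theta$ with a Hermitian form near the non-K\"ahler locus. The resulting forms are not closed, but a single use of the Cauchy-Schwarz inequality absorbs the torsion. The proof does not use nefness, so the $C^{1,\alpha}$-convergence holds in every big class.
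\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n$, with a volume form $dV$ and a smooth closed real $(1,1)$-form $\theta$. Write $dd^c=i\partial\bar\partial$, and let $PSH(X,\theta)$ be the space of $\theta$-psh functions, i.e. of quasi-psh functions $u$ with $\theta+dd^cu\geq0$. In \cite{Be} Berman showed how to recover the envelope
\[
u_\theta:=\sup\{u\in PSH(X,\theta):\ u\leq0\}
\]
from the complex Monge-Amp\`ere equations
\begin{equation}\label{eq:MA}
(\theta+dd^cu_\beta)^n=e^{\beta u_\beta}dV
\end{equation}
by letting the inverse temperature $\beta$ tend to infinity. The purpose of this paper is to give a simpler proof of his two main theorems.

Suppose first that $[\theta]$ is a \emph{K\"ahler class}. Then \eqref{eq:MA} has a unique smooth $\theta$-psh solution \cite{Au,Y}, and the result is the following \cite[Theorem 1.1]{Be}.

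\begin{thm}\label{thm:K}
If $[\theta]$ is a K\"ahler class, then $dd^cu_\beta$ is bounded on $X$, uniformly for $\beta\geq1$. As $\beta\to\infty$, $u_\beta\to u_\theta$ in $C^{1,\alpha}(X)$ for every $\alpha\in\,]0,1[$.
\end{thm}

Suppose next that $[\theta]$ is only \emph{big}, i.e. that it contains a K\"ahler current. Then $u_\beta$ denotes the unique $\theta$-psh solution of \eqref{eq:MA} with \emph{minimal singularities}, meaning that $u_\beta-u_\theta$ is bounded \cite{BEGZ}. Both functions are locally bounded on the \emph{K\"ahler locus} $\Omega$ of $[\theta]$, which is a Zariski open subset of $X$.

\begin{thm}\label{thm:big}
If $[\theta]$ is big, there is a constant $C$ such that, for all $\beta\geq1$,
\begin{equation}\label{eq:rate}
u_\theta-\frac{n\log\beta+C}{\beta}\leq u_\beta\leq u_\theta+\frac C\beta\quad\text{on }X.
\end{equation}
In particular $\|u_\beta-u_\theta\|_{L^\infty(X)}\to0$. Moreover, $dd^cu_\beta$ is locally bounded on $\Omega$, uniformly for $\beta\geq1$, and $u_\beta\to u_\theta$ in $C^{1,\alpha}_{loc}(\Omega)$ for every $\alpha\in\,]0,1[$.
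\end{thm}

This contains \cite[Theorem 1.2]{Be}, where the $C^{1,\alpha}_{loc}$-convergence is proved for classes that are also nef and is predicted for all big classes. The manifold $X$ is not assumed to be K\"ahler.

\subsubsection*{On the proofs}

In \cite{Be} the uniform convergence in a big class is derived from a variational proof of convergence in energy and the stability theorem of \cite{GZ}. This step can be shortened with an explicit subsolution found by Darvas, Di Nezza and Lu \cite[proof of Theorem 2.6]{DDL}, and we use their subsolution. The shortest route to Berman's theorems that we know of then has three parts:
\begin{itemize}
\item the global comparison principle and a viscosity argument give \eqref{eq:rate};
\item the Aubin-Yau-Siu inequality \cite{Siu}, on a K\"ahler manifold, gives the Laplacian bound in a K\"ahler class;
\item a nef class is perturbed into the K\"ahler cone, and the regularity theory of \cite{BEGZ} is used to pass to the limit on $\Omega$.
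\end{itemize}

Here all estimates are made on smooth solutions of one equation, in which $\theta$ is replaced by
\[
\theta_\delta=\theta+\chi_\delta\,(\omega-\theta).
\]
The form $\omega\geq\theta$ is any Hermitian form, and $\chi_\delta$ is a cut-off function equal to $1$ near $X\setminus\Omega$. The form $\theta_\delta$ is not closed, which would normally complicate the Laplacian estimate. We avoid this by estimating $\omega+\omega'$ instead of the unknown metric $\omega'$. The added term leaves enough room in the Cauchy-Schwarz inequality to absorb the torsion (Lemma \ref{lem:pointwise}). That lemma is a few lines of matrix calculus in arbitrary holomorphic coordinates, and it replaces the Aubin-Yau-Siu inequality also in the K\"ahler case.

No curvature identities, normal coordinates or higher order estimates appear, and the estimates need no K\"ahler metric on $X$. Global pluripotential theory enters only through the definition of $u_\beta$. For Theorem \ref{thm:K} the overall scheme is still Berman's; most of the saving is in Theorem \ref{thm:big}.

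\subsection{Further background}

The use of a singular K\"ahler potential as a barrier goes back to Tsuji \cite{Ts}. Estimating one diagonal entry of the metric rather than its trace is a standard variant of the Aubin-Yau argument (see for example \cite{Bl}). Allowing a loss of positivity concentrated near the singular set is an idea from Demailly's regularization theory \cite{De}. Laplacian estimates for non-closed forms were developed in \cite{Ch,GL,TW,GuLu}, where the torsion is handled by special coordinates or by an additional function of the potential, as in \cite{PS}. Adding a constant under the logarithm, as we do, is an elementary substitute. We have not found it used for this purpose, but claim no priority for it.

The local Laplacian bound for $u_\theta$ in a big class is due to Berman and Demailly \cite{BD}, with a corrected proof by Di Nezza and Trapani \cite{DT}. Bounds on the full real Hessian in K\"ahler classes and in nef and big classes are proved in \cite{To,CZ,CTW}. Recently Guyett and Mc Gowan \cite{GM} proved that Monge-Amp\`ere potentials with smooth positive density are smooth on $\Omega$ in any big class. Their theorem concerns a fixed equation, and their proof combines Kiselman-Legendre and Richberg regularization with Dirichlet problems on an exhaustion of $\Omega$. None of these regularity results is used below.

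\subsubsection*{Organization}

Section \ref{sec:proofs} treats first K\"ahler classes and then big classes. The Laplacian estimate is proved once, in a form that serves both. Section \ref{sec:appl} records two consequences for regularity.

\section{From smooth equations to the envelope}\label{sec:proofs}

Fix a Hermitian form $\omega\geq\theta$, with coefficients $g_{i\bar j}$, and a constant $C_0\geq0$ such that $\omega^n\leq e^{C_0}dV$. Fix also finitely many charts covering $X$, each relatively compact in a larger chart. The first and second derivatives $D\eta$, $D^2\eta$ of a form $\eta$ are those of its coefficients in these charts. Throughout, $\beta\geq1$.

Let $\eta\leq\omega$ be a smooth real $(1,1)$-form, not necessarily closed. We consider smooth functions $u$ on $X$ such that
\begin{equation}\label{eq:eta}
\omega':=\eta+dd^cu>0,\qquad\omega'^n=e^{\beta u}dV.
\end{equation}
At a maximum point of $u$ we have $0<\omega'\leq\eta\leq\omega$. Hence
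\begin{equation}\label{eq:upper}
u\leq C_0/\beta\quad\text{on }X.
\end{equation}
We will use the following two classical results.
\begin{itemize}
\item[(A)] If $\eta+dd^c\phi>0$ for some $\phi\in C^\infty(X)$, then \eqref{eq:eta} has a smooth solution. This is due to Aubin and Yau \cite{Au,Y} for closed $\eta$ and to Cherrier \cite{Ch} in general. Only existence is quoted, with no estimates.
\item[(B)] A family of functions $u$ with locally uniform bounds on $u$ and $dd^cu$ is relatively compact in $C^{1,\alpha}_{loc}$ for every $\alpha\in\,]0,1[$. This follows from the interior $W^{2,p}$-estimates for the Laplacian and Sobolev embedding.
\end{itemize}
Recall also that $u_\theta$ is $\theta$-psh, since its upper semi-continuous regularization is a candidate for the supremum. Fix $C_1\geq0$ such that $u_1\geq u_\theta-C_1$, where $u_1$ is the solution of \eqref{eq:MA} for $\beta=1$. Following \cite{DDL}, set
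\begin{equation}\label{eq:w}
w_\beta:=\Big(1-\frac1\beta\Big)u_\theta+\frac1\beta u_1-\frac{n\log\beta}\beta.
\end{equation}
This is a $\theta$-psh function. Since $u_\theta\leq0$, it satisfies
\begin{equation}\label{eq:wprop}
e^{\beta w_\beta}\leq\beta^{-n}e^{u_1},\qquad
w_\beta\geq u_\theta-\frac{n\log\beta+C_1}\beta\geq u_\theta-n-C_1.
\end{equation}

\subsection{The case of a K\"ahler class (proof of Theorem \ref{thm:K})}

\subsubsection{$L^\infty$-estimates}

\begin{lem}\label{lem:C0K}
If $[\theta]$ is a K\"ahler class, then $w_\beta\leq u_\beta\leq u_\theta+C_0/\beta$.
\end{lem}

\begin{proof}
By \eqref{eq:upper}, $u_\beta-C_0/\beta$ is a candidate for $u_\theta$, which gives the upper bound. For the lower bound we may assume $\beta>1$. Let $p$ be a maximum point of the upper semi-continuous function $w_\beta-u_\beta$. At $p$, the $(1-1/\beta)\theta$-psh function $(1-1/\beta)u_\theta$ is touched from above by the smooth function $u_\beta-u_1/\beta$ plus a constant. The submean inequality therefore gives
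\[
\theta+dd^cu_\beta\geq\beta^{-1}(\theta+dd^cu_1)\quad\text{at }p.
\]
Taking $n$-th powers, we get $e^{\beta u_\beta}\geq\beta^{-n}e^{u_1}\geq e^{\beta w_\beta}$ at $p$. So the maximum is at most $0$.
\end{proof}

\subsubsection{The Laplacian estimate}

Let $u$ solve \eqref{eq:eta}. In local holomorphic coordinates let $G=(g'_{i\bar j})=(\eta_{i\bar j}+u_{i\bar j})$ be the matrix of $\omega'$. For a Hermitian matrix $S$, a column vector $T$ and a real function $f$, write
\[
\tr'S=\tr(G^{-1}S),\qquad|T|'=|G^{-1/2}T|,\qquad\Delta'f=\tr'(f_{i\bar j}).
\]

\begin{lem}\label{lem:pointwise}
In any holomorphic coordinates the function $\Lambda:=g_{1\bar1}+g'_{1\bar1}$ satisfies
\[
\Lambda\,\Delta'\log\Lambda\geq(\log\det G)_{1\bar1}+\tr'S-\frac{|T|'^2}{g_{1\bar1}},
\]
where
\[
T_i=\partial_i(g_{1\bar1}+\eta_{1\bar1})-\partial_1\eta_{i\bar1},\qquad
S_{i\bar j}=\partial_i\partial_{\bar j}(g_{1\bar1}+\eta_{1\bar1})-\partial_1\partial_{\bar1}\eta_{i\bar j}.
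\]
\end{lem}

\begin{proof}
Since the partial derivatives of $u$ commute,
\[
\partial_i\Lambda=\partial_1g'_{i\bar1}+T_i,\qquad
\partial_i\partial_{\bar j}\Lambda=\partial_1\partial_{\bar1}g'_{i\bar j}+S_{i\bar j}.
\]
Let $N$ be the Hilbert-Schmidt norm of $G^{-1/2}(\partial_1G)G^{-1/2}$. Differentiating $\log\det G$ twice gives $(\log\det G)_{1\bar1}=\tr'(\partial_1\partial_{\bar1}G)-N^2$. Thus
\[
\Delta'\Lambda=(\log\det G)_{1\bar1}+N^2+\tr'S.
\]
The vector $(\partial_1g'_{i\bar1})_i$ is the column $(\partial_1G)e_1$, and $|(\partial_1G)e_1|'\leq N|G^{1/2}e_1|=N\sqrt{g'_{1\bar1}}$. By the Cauchy-Schwarz inequality,
\[
|\partial\Lambda|'^2\leq\Big(N\sqrt{g'_{1\bar1}}+|T|'\Big)^2
\leq(g'_{1\bar1}+g_{1\bar1})\Big(N^2+\frac{|T|'^2}{g_{1\bar1}}\Big).
\]
Now insert the last two formulas into $\Lambda\,\Delta'\log\Lambda=\Delta'\Lambda-|\partial\Lambda|'^2/\Lambda$.
\end{proof}

The next proposition contains a weight $\sigma$, which is only needed for big classes. For Theorem \ref{thm:K} one takes $\sigma\equiv1$.

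\begin{prop}\label{prop:lap}
Let $u$ solve \eqref{eq:eta}, with $\eta\leq\omega$ and $\beta\geq1$. Let $\sigma:X\to[0,1]$ be continuous, and let $v$ be a smooth function on the non-empty open set $\{\sigma>0\}$. Assume that on this set, for some constants $a,A>0$,
\begin{equation}\label{eq:hyp}
|D\eta|^2+|D^2\eta|\leq A\sigma^{-2},\qquad
\eta+dd^cv\geq a\omega,\qquad
v-u\leq a\log\sigma+A.
\end{equation}
Then $\omega'\leq Ce^{-Bv}\omega$ on $\{\sigma>0\}$, where $B$ and $C$ depend only on $a$, $A$, $\omega$, $dV$ and the fixed charts.
\end{prop}

\begin{proof}
Let $B\geq2/a$ be a constant, to be chosen below. For non-zero $(1,0)$-vectors $\xi$ over $\{\sigma>0\}$, consider
\[
H:=\log\frac{|\xi|^2_{\omega+\omega'}}{|\xi|^2_\omega}-B(u-v).
\]
It suffices to bound $H$ from above, since $u\leq C_0$ by \eqref{eq:upper}. By \eqref{eq:hyp}, $H\to-\infty$ as $\sigma\to0$, so $H$ attains its maximum at a vector $\xi$ over some point $p$. Take one of the fixed charts around $p$, and apply a unitary change of coordinates to make $\xi$ proportional to $\partial/\partial z_1$. Such a change affects the bounds on the data only by dimensional factors. The function
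\[
h:=\log\Lambda-\log g_{1\bar1}-B(u-v)
\]
has a local maximum at $p$, with $h(p)=\max H$. From now on everything is evaluated at $p$.

If $\Lambda\leq2\sigma^{-2}g_{1\bar1}$, then $h\leq\log2+(Ba-2)\log\sigma+BA\leq\log2+BA$, as desired.

Suppose instead that $\Lambda>2\sigma^{-2}g_{1\bar1}$. Since $\eta\leq\omega$, we have $u_{1\bar1}\geq\Lambda-2g_{1\bar1}>0$. The equation reads $\log\det G=\beta u+f$, where $f$ is determined by $dV$, so
\[
(\log\det G)_{1\bar1}\geq f_{1\bar1}\geq-C.
\]
This is why the estimate does not depend on $\beta$. By \eqref{eq:hyp}, both $|\tr'S|$ and $|T|'^2$ are at most $C\sigma^{-2}\tr'\omega$. Moreover $\Lambda\geq\sigma^{-2}/C\geq1/C$ and $\Delta'\log g_{1\bar1}\leq C\tr'\omega$. Lemma \ref{lem:pointwise} therefore gives
\[
\Delta'(\log\Lambda-\log g_{1\bar1})\geq-C_2(1+\tr'\omega),
\]
with $C_2$ independent of $B$. We also have $\Delta'(u-v)=n-\tr'(\eta+dd^cv)\leq n-a\tr'\omega$. Choosing $B=(C_2+2)/a$, we obtain
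\[
0\geq\Delta'h\geq2\tr'\omega-C_2-nB.
\]
So the eigenvalues of $\omega'$ with respect to $\omega$ have a uniform positive lower bound at $p$. Their product is bounded from above, because $\omega'^n\leq e^{C_0}dV$ by \eqref{eq:upper}. Hence each of them is bounded from above. Since $v-u\leq A$, this bounds $h(p)$.
\end{proof}

\subsubsection{End of the proof of Theorem \ref{thm:K}}

Take a smooth function $v\leq0$ and $a>0$ such that $\theta+dd^cv\geq a\omega$. Lemma \ref{lem:C0K} and \eqref{eq:wprop} show that $u_\beta\to u_\theta$ uniformly, and that $v\leq u_\theta\leq u_\beta+n+C_1$. So Proposition \ref{prop:lap} applies with $\eta=\theta$ and $\sigma\equiv1$. It gives $0<\theta+dd^cu_\beta\leq C\omega$ for all $\beta\geq1$. By (B), the convergence holds in $C^{1,\alpha}(X)$. \qed

\subsection{The case of a big class (proof of Theorem \ref{thm:big})}

Put $Z=X\setminus\Omega$. For a $\theta$-psh function $w$ that is locally bounded on $\Omega$, let $MA(w)$ be the Bedford-Taylor measure $(\theta+dd^cw)^n$ on $\Omega$, extended by zero. Equation \eqref{eq:MA} is understood in this sense. Recall that $MA$ is continuous on $\Omega$ under locally uniform convergence \cite{BT}. We need three further standard facts. The first two describe the objects in the statement of the theorem, and the third is local.

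\begin{itemize}
\item[(C)] The set $Z$ is a proper analytic subset of $X$. There is $\psi\in PSH(X,\theta)$, smooth on $\Omega$, with $\theta+dd^c\psi\geq2\epsilon\omega$ for some $\epsilon>0$. Locally $\psi=c\log\sum_j|f_j|^2+O(1)$, where $c>0$ and the $f_j$ are holomorphic functions with common zero set $Z$ \cite{De}, \cite[Theorem 3.17]{Bo}.
\item[(D)] Equation \eqref{eq:MA} has exactly one $\theta$-psh solution with minimal singularities \cite[Theorem 6.1]{BEGZ}.\footnote{The reference assumes that $X$ is K\"ahler. In general $X$ has a K\"ahler modification \cite{DP}. Pull-back to it identifies the $\theta$-psh functions, preserves minimal singularities and the equation, and turns $dV$ into a measure with bounded density. That case is covered by \cite[Theorem 2.3]{DDL}.}
\item[(E)] Let $w$ be a locally bounded $\theta$-psh function on an open set, with $MA(w)\geq e^{\beta w}\mu$ for a smooth volume form $\mu$. If $q$ is smooth and $w-q$ has a local maximum at $p$, then $\theta+dd^cq\geq0$ and $(\theta+dd^cq)^n\geq e^{\beta w}\mu$ at $p$ \cite[Proposition 1.11]{EGZ}.
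\end{itemize}

\subsubsection{The smooth equations}

Glue the functions $\sum_j|f_j|^2$ in (C) with a finite partition of unity and rescale. This gives a smooth function $\sigma:X\to[0,1]$ with zero set $Z$ such that, after subtracting a constant from $\psi$, we have $\psi\leq c\log\sigma$. In particular $\psi\leq0$, so $\psi\leq u_\theta$. Set $v=(1+\epsilon)\psi$ and $a=\min(\epsilon,\epsilon c)$. Since $\theta\leq\omega$,
\begin{equation}\label{eq:v}
\theta+dd^cv\geq a\omega,\qquad v\leq u_\theta+a\log\sigma.
\end{equation}

Fix a smooth function $\chi:\mathbb R\to[0,1]$ equal to $1$ on $]-\infty,1]$ and to $0$ on $[2,\infty[$. For small $\delta>0$ define
\[
\theta_\delta:=\theta+\chi(\sigma/\delta)(\omega-\theta).
\]
Then $\theta\leq\theta_\delta\leq\omega$, and $\theta_\delta=\theta$ where $\sigma\geq2\delta$. The derivatives of $\chi(\sigma/\delta)$ are supported where $1/\delta\leq2/\sigma$. Hence
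\begin{equation}\label{eq:deriv}
|D\theta_\delta|^2+|D^2\theta_\delta|\leq A\sigma^{-2},
\end{equation}
with $A$ independent of $\delta$.

\begin{lem}
For $\eta=\theta_\delta$, equation \eqref{eq:eta} has a smooth solution $u_{\beta,\delta}$.
\end{lem}

\begin{proof}
Choose a smooth convex function $\rho$ with $0\leq\rho'\leq1$ which is constant near $-\infty$ and satisfies $\rho(v)=v$ near the compact set $\{\sigma\geq\delta\}$. Then $\phi=\rho(v)$ is smooth on $X$. Where $\sigma\geq\delta$ we have $\theta_\delta+dd^c\phi\geq\theta+dd^cv>0$. Where $\sigma<\delta$ we have $\theta_\delta=\omega$, and
\[
\omega+dd^c\phi\geq(1-\rho'(v))\,\omega+\rho'(v)\,(\theta+dd^cv)>0.
\]
So (A) applies.
\end{proof}

\subsubsection{$L^\infty$-estimates}

\begin{lem}\label{lem:C0big}
On $\Omega$ we have $w_\beta\leq u_{\beta,\delta}\leq C_0/\beta$.
\end{lem}

\begin{proof}
The upper bound is \eqref{eq:upper}. For $0<t<1$ set
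\[
w:=(1-t)w_\beta+t(v-n-C_1).
\]
By \eqref{eq:wprop} and \eqref{eq:v}, $w\leq w_\beta$. Expanding $MA(w)$ and dropping non-negative terms, we get on $\Omega$
\[
MA(w)\geq(1-t)^n\beta^{-n}MA(u_1)=(1-t)^n\beta^{-n}e^{u_1}dV\geq(1-t)^ne^{\beta w}dV.
\]
The function $w-u_{\beta,\delta}$ is upper semi-continuous on $X$ and equals $-\infty$ on $Z$. So it attains its maximum at a point of $\Omega$. At that point (E) and $\theta\leq\theta_\delta$ give
\[
(1-t)^ne^{\beta w}dV\leq(\theta+dd^cu_{\beta,\delta})^n\leq(\theta_\delta+dd^cu_{\beta,\delta})^n=e^{\beta u_{\beta,\delta}}dV.
\]
Thus $w\leq u_{\beta,\delta}-\frac n\beta\log(1-t)$ everywhere. Now let $t\to0$.
\end{proof}

\subsubsection{End of the proof of Theorem \ref{thm:big}}

Lemma \ref{lem:C0big}, \eqref{eq:wprop} and \eqref{eq:v} give $v-u_{\beta,\delta}\leq a\log\sigma+n+C_1$. We also have \eqref{eq:deriv}, and $\theta_\delta+dd^cv\geq a\omega$. So \eqref{eq:hyp} holds for $\eta=\theta_\delta$, with constants independent of $\beta$ and $\delta$. Proposition \ref{prop:lap} yields
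\begin{equation}\label{eq:lapdelta}
0<\theta_\delta+dd^cu_{\beta,\delta}\leq Ce^{-Bv}\omega\quad\text{on }\Omega.
\end{equation}

Fix $\beta$. By (B), $u_{\beta,\delta}$ converges locally uniformly on $\Omega$ to a function $U$, along some sequence $\delta\to0$. On any compact subset of $\Omega$ we have $\theta_\delta=\theta$ for small $\delta$. Hence $U$ is $\theta$-psh on $\Omega$ and satisfies there
\[
MA(U)=e^{\beta U}dV,\qquad w_\beta\leq U\leq C_0/\beta,\qquad\theta+dd^cU\leq Ce^{-Bv}\omega.
\]
Being bounded from above, $U$ extends across the analytic set $Z$ to a $\theta$-psh function on $X$. The bounds $w_\beta\leq U\leq C_0/\beta$ hold almost everywhere, hence everywhere. The upper bound gives $U\leq u_\theta+C_0/\beta$, by the definition of $u_\theta$. Together with \eqref{eq:wprop}, this shows that $U$ satisfies \eqref{eq:rate}. In particular $U$ has minimal singularities, so $U=u_\beta$ by (D).

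We have proved \eqref{eq:rate} and
\begin{equation}\label{eq:final}
0\leq\theta+dd^cu_\beta\leq Ce^{-Bv}\omega\quad\text{on }\Omega,
\end{equation}
with constants independent of $\beta\geq1$. The convergence in $C^{1,\alpha}_{loc}(\Omega)$ now follows from (B). \qed

\section{Applications to regularity on the K\"ahler locus}\label{sec:appl}

The same estimate recovers the Laplacian bound of \cite{BD,DT} for $u_\theta$. It also gives, for equation \eqref{eq:MA}, the smoothness on $\Omega$ that was established in \cite{GM} for equations with prescribed density.

\begin{cor}
If $[\theta]$ is big, then $dd^cu_\theta$ is locally bounded on $\Omega$, and $u_\beta$ is smooth on $\Omega$ for every $\beta\geq1$.
\end{cor}

\begin{proof}
For the first statement, let $\beta\to\infty$ in \eqref{eq:final}. For the second, fix $\beta$ and a coordinate ball relatively compact in $\Omega$, on which $\theta=dd^cf$. For small $\delta$ the smooth psh functions $\varphi=f+u_{\beta,\delta}$ solve equations $\det(\varphi_{i\bar j})=e^F$ on the ball. By Lemma \ref{lem:C0big}, \eqref{eq:lapdelta} and (B), the quantities $|\varphi|$, $\Delta\varphi$ and $\|F\|_{C^1}$ are bounded independently of $\delta$. By \cite{Wa}, such bounds imply an interior $C^{2,\gamma}$-estimate for some $\gamma>0$. The Schauder estimates then bound all higher derivatives, and we let $\delta\to0$.
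\end{proof}

\end{document}
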